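\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MS}{\mathsf{MS}}
\newcommand{\SquaMS}{\mathsf{SquaMS}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Sponges and other self-similar sets as final coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noquez and Moss proved that the functor which glues eight copies of a square metric space has a final coalgebra, that this is the completion of the initial algebra, and that it is bilipschitz equivalent to the Sierpinski carpet. We study all three statements for functors which glue along an arbitrary boundary. The final coalgebra always exists. It is the completion of the initial algebra if and only if a certain operator on boundary metrics has a unique fixed point. We verify this for all generalized Sierpinski carpets in all dimensions, including the Menger sponge, and identify their final coalgebras up to isometry. For a connected self-similar set with the open set condition, the final coalgebra is bilipschitz equivalent to the set if and only if the set has bounded turning. For every self-similar pattern of subcubes of a cube, connected or not, the equivalence holds.
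\end{abstract}

\section{Introduction}

The subject of this paper is the description of fractal sets, with their metrics, by universal properties. The first result in the area was Freyd's characterization of the unit interval as a final coalgebra~\cite{Freyd}. Leinster~\cite{Lein} developed it into a general theory of sets and topological spaces which solve systems of gluing equations. The metric side began with Hasuo, Jacobs, and Niqui~\cite{HJN} and with Bhattacharya et al.~\cite{Bhat}. The latter obtained the Sierpinski gasket, up to bilipschitz equivalence, by completing an initial algebra.

For the interval and the gasket, copies are glued at points. Noquez and Moss~\cite{NM} treated the Sierpinski carpet, where they are glued along segments. They defined a category $\SquaMS$ of square metric spaces and an endofunctor $M\otimes-$ on it, and proved three things: a final coalgebra exists, it is the Cauchy completion of the initial algebra, and it is bilipschitz equivalent to the carpet. They also treated the full square. Their proofs rest on a classification of shortest paths in a $3\times3$ grid.

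The most general metric result known to us is that of Ratnayake and Manokaran~\cite{RM}. They glue at finitely many distinguished points, assume that the initial chain consists of isometric embeddings, and prove that the completed initial algebra is final in categories of sets and of continuous maps. Their comparison with an attractor takes a bilipschitz estimate as a hypothesis, and the carpet lies outside its scope. Gluing along compact sets is studied topologically in~\cite{CGIS}. Schoen, Master, and Kupke~\cite{SMK} use the carpet as an example of a fixed point relative to a given algebra.

We keep the setting of~\cite{NM}, where morphisms are short maps, and allow an arbitrary boundary, gluing relation, and list of ratios. An object is a space whose metric on the boundary lies between two given bounds. Gluing induces a monotone operator $R$ on boundary metrics. Our results are as follows.

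\begin{enumerate}
\item \emph{Existence.} Whenever gluing preserves the two bounds, the initial algebra and the final coalgebra exist. They correspond to the greatest and least fixed points of $R$. So the completed initial algebra is final exactly when $R$ has one fixed point (Theorem~\ref{thm-final}). For the attractor $K$ of any finite system of contractions, with any overlaps, the final coalgebra is homeomorphic to $K$ (Theorem~\ref{thm-attractor}). There is a version for Leinster's systems (Theorem~\ref{thm-systems}), a direction proposed at the end of~\cite{NM}.

\item \emph{Completion.} For every sponge whose pattern includes the edges of the cube, in any dimension $D\geq2$ and any base, the completed initial algebra is final. If the sponge is connected and the bound on distances is large enough, the final coalgebra is \emph{isometric} to the sponge with its intrinsic taxicab metric (Theorem~\ref{thm-framed}). This identifies the final coalgebra of~\cite{NM} itself. On the other hand, the completion theorem of~\cite{NM} becomes false when the taxicab norm in the definition of $\SquaMS$ is replaced by any other norm which gives the sides length $1$ (Theorem~\ref{thm-norms}).

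\item \emph{Bilipschitz equivalence.} For a connected self-similar set $K$ with the open set condition, the final coalgebra is bilipschitz equivalent to $K$ if and only if $K$ has bounded turning (Theorem~\ref{thm-bilip}). For sponges, the equivalence holds with no hypothesis on the pattern (Theorem~\ref{thm-sponges}).
\end{enumerate}

Several of our tools come from elsewhere. The colimit construction, the approximately short maps, and the use of Banach's theorem follow~\cite{Bhat,NM}. Least fixed points are the usual source of behavioral metrics on coalgebras~\cite{BBKK}, and $R$ is analogous to the renormalization map of analysis on fractals. Distances defined by chains of cells were studied by Kameyama~\cite{Kam}; related comparisons of combinatorial and ambient metrics appear in~\cite{LW,DV}. It is known that the intrinsic metric of a generalized Sierpinski carpet is comparable to the Euclidean one~\cite{BBKT}. The two steps which let us avoid classifying paths are an extension argument (Lemma~\ref{lem-key}) and an averaging argument (Lemma~\ref{lem-round}).

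\subsection{Outline}

Section~\ref{sec-attractors} reviews attractors. The category and the functor are defined in Sections~\ref{sec-category} and~\ref{sec-functor}. Section~\ref{sec-initial} constructs the initial algebra, and Section~\ref{sec-final} the final coalgebra. Section~\ref{sec-framed} compares the two for sponges. Bilipschitz equivalence is the topic of Section~\ref{sec-bilip}.

\section{Attractors and sponges}\label{sec-attractors}

\subsection{Review of iterated function systems}

\begin{definition}
An \emph{attractor} is a compact metric space $(K,\delta)$ with at least two points, together with a finite set $M$, numbers $r_m\in(0,1)$, and maps $\sigma_m\colon K\to K$ for $m\in M$, such that
\[
\delta(\sigma_m x,\sigma_m y)\le r_m\,\delta(x,y)
\qquad\text{and}\qquad
K=\bigcup_{m\in M}\sigma_m[K].
\]
It is a \emph{self-similar set} if $K\subseteq\reals^D$, the metric $\delta$ comes from a norm, and each $\sigma_m$ is given by an affine map of $\reals^D$ which multiplies all distances by $r_m$. In that case the \emph{open set condition} asks for a non-empty bounded open $U\subseteq\reals^D$ whose images $\sigma_m[U]$ are pairwise disjoint subsets of $U$.
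\end{definition}

By Hutchinson's theorem~\cite{Hut}, a finite non-empty family of contractions of a non-empty complete metric space has a unique non-empty compact invariant set $K$.

We write $\rho=\max_m r_m$. For a word $w=m_1\cdots m_k$, put $\sigma_w=\sigma_{m_1}\circ\cdots\circ\sigma_{m_k}$ and $r_w=r_{m_1}\cdots r_{m_k}$. The set $K_w=\sigma_w[K]$ is a \emph{cell of level $k$}. The cells of level $k$ form a finite closed cover of $K$. Hence
\begin{equation}\label{eq-star}
\text{the union of the level $k$ cells containing $x$ is a closed neighborhood of $x$ in $K$.}
\end{equation}
Every $x\in K$ has an \emph{address}: a sequence $m_1m_2\cdots$ with $x\in K_{m_1\cdots m_k}$ for all $k$.

For $t>0$, let $W_t$ be the set of words $w$ such that $r_w\le t$ and no proper prefix of $w$ has this property. The following fact is standard~\cite{Hut}.

\begin{lemma}\label{lem-count}
Let $K$ be a self-similar set with the open set condition. There is an $N$ such that for all $t>0$, a set of diameter at most $t\diam K$ meets $K_w$ for at most $N$ words $w\in W_t$.
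\end{lemma}

\begin{proof}
For $t\ge1$, only the empty word belongs to $W_t$. For $t<1$ and $w\in W_t$, we have $t\min_m r_m<r_w\le t$. The sets $\sigma_w[U]$ for $w\in W_t$ are pairwise disjoint. Each contains a ball of radius $at$ and has diameter at most $bt$, for constants $a,b>0$. Since $K\subseteq\overline U$, those for which $K_w$ meets the given set lie in one ball of radius $(b+\diam K)t$. Now compare volumes.
\end{proof}

\subsection{Sponges}

\begin{definition}
Let $D\ge1$ and $n\ge2$, and let $M\subseteq\{0,\ldots,n-1\}^D$ have at least two elements. The \emph{sponge} with pattern $M$ is the invariant set $K\subseteq[0,1]^D$ of the maps $\sigma_m(x)=(m+x)/n$. We take $r_m=1/n$ and, unless stated otherwise, the taxicab metric $\delta(x,y)=\sum_i|x_i-y_i|$. The sponge is \emph{framed} if $D\ge2$ and $M$ contains every $m$ with at most one coordinate outside $\{0,n-1\}$.
\end{definition}

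In a framed sponge, each edge $J$ of the unit cube is the union of $n$ segments of the form $\sigma_m[J]$ with $m\in M$. It follows that $J\subseteq K$.

\begin{example}\label{ex-menger}
Let $n=3$, and let $M$ consist of the $m$ with at most one coordinate equal to $1$. For $D=2$ we get the Sierpinski carpet, and for $D=3$ the Menger sponge. These are connected and framed. So is every generalized Sierpinski carpet in the sense of~\cite{BBKT}. A framed sponge need not have any symmetry.
\end{example}

\section{The category of metric spaces with boundary}\label{sec-category}

Fix $c>0$. From now on, \emph{all metrics and pseudo-metrics are bounded by $c$}. When an attractor is under discussion, we assume $c\ge\diam K$. A map is \emph{short} if it does not increase distances, and $\MS$ is the category of metric spaces and short maps. The \emph{metric quotient} of a pseudo-metric space identifies points at distance $0$. The pseudo-metrics on a set form a complete lattice in the pointwise order. Its top element is the \emph{discrete} metric, in which distinct points have distance $c$.

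Suppose that we are given a family of unordered pairs of points of a set, called \emph{links}, each with a non-negative \emph{cost}. A \emph{path} is a finite sequence of links, each starting where the previous one ends. Its \emph{score} is the sum of their costs. The pseudo-metric \emph{generated} by the links assigns to $(x,y)$ the minimum of $c$ and the infimum of the scores of paths from $x$ to $y$. It is the greatest pseudo-metric which \emph{respects} the links, meaning that the distance across each link is at most its cost.

\begin{definition}
Let $B$ be a non-empty set. A \emph{$B$-space} is a metric space $X$ with a function $S_X\colon B\to X$. A \emph{morphism} $f\colon X\to Y$ is a short map with $f\circ S_X=S_Y$. The \emph{boundary metric} of $X$ is the pseudo-metric
\[
p_X(a,b)=d_X(S_Xa,S_Xb)
\]
on $B$. Given pseudo-metrics $\ell\le u$ on $B$, let $\MS(\ell,u)$ be the full subcategory of $B$-spaces with $\ell\le p_X\le u$.
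\end{definition}

For a pseudo-metric $p$ on $B$, let $B_p$ be the metric quotient of $(B,p)$, regarded as a $B$-space. There is a morphism $B_p\to X$ if and only if $p_X\le p$, and then there is only one. In particular, $B_u$ is initial in $\MS(\ell,u)$.

\begin{example}\label{ex-squams}
Let $c=2$ and let $B$ be the boundary of the unit square. Let $\ell$ be the taxicab metric and $u$ the path metric around $B$. The two axioms of~\cite{NM} say that $p_X$ is the usual distance along each side and that $p_X\ge\ell$. Together they are equivalent to $\ell\le p_X\le u$. So $\MS(\ell,u)=\SquaMS$.
\end{example}

\section{The functor $M\otimes-$}\label{sec-functor}

\subsection{Gluing schemes}

\begin{definition}
A \emph{gluing scheme} on $B$ consists of a finite non-empty set $M$, ratios $r_m\in(0,1)$ for $m\in M$, a symmetric relation $E$ on $M\times B$, and a function $\beta\colon B\to M\times B$. For a $B$-space $X$, we give $M\times X$ the pseudo-metric generated by
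\begin{itemize}
\item \emph{inner links} from $(m,x)$ to $(m,y)$, of cost $r_m d_X(x,y)$;
\item \emph{gluing links} from $(m,S_Xa)$ to $(m',S_Xb)$, of cost $0$, whenever $(m,a)\mathrel{E}(m',b)$.
\end{itemize}
Its metric quotient is $M\otimes X$, and $m\otimes x$ is the class of $(m,x)$. We put $S_{M\otimes X}(b)=m\otimes S_X(b')$, where $\beta(b)=(m,b')$. For a morphism $f$, we put $(M\otimes f)(m\otimes x)=m\otimes f(x)$.
\end{definition}

The map $M\times f$ takes links to links of no greater cost. So $M\otimes f$ is well defined and short, and $M\otimes-$ is an endofunctor on $B$-spaces. We again write $\rho=\max_m r_m$.

\begin{lemma}\label{lem-functor}
Let $f,g\colon X\to Y$ be morphisms of $B$-spaces.
\begin{enumerate}
\item If $f$ is an isometric embedding, so is $M\otimes f$.
\item If every point of $Y$ is within $\eps$ of a point in the image of $f$, then every point of $M\otimes Y$ is within $\rho\eps$ of a point in the image of $M\otimes f$.
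\item In the supremum metric, $d(M\otimes f,M\otimes g)\le\rho\,d(f,g)$.
\item If $X$ is compact, so is $M\otimes X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a path in $M\times Y$ between points of $M\times f[X]$. Merging consecutive inner links does not increase its score. After this is done, every intermediate point is an end of a gluing link, and so lies in $M\times S_Y[B]\subseteq M\times f[X]$. Since $f$ is an isometric embedding and $f\circ S_X=S_Y$, the path is now the image of a path in $M\times X$ with the same score.

The other parts hold because $M$ is finite and each map $x\mapsto m\otimes x$ is $\rho$-Lipschitz.
\end{proof}

\subsection{The operator $R$ on boundary metrics}

For a pseudo-metric $p$ on $B$, let $Rp$ be the boundary metric of $M\otimes B_p$.

\begin{proposition}\label{prop-R}
The operator $R$ is monotone, and $p_{M\otimes X}=Rp_X$ for every $B$-space $X$. The functor $M\otimes-$ restricts to an endofunctor on $\MS(\ell,u)$ if and only if $\ell\le R\ell$ and $Ru\le u$.
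\end{proposition}

\begin{proof}
If $p\le q$, there is a morphism $B_q\to B_p$. Applying the functor gives $Rp\le Rq$. The morphism $B_{p_X}\to X$ is an isometric embedding, so Lemma~\ref{lem-functor}(1) gives $p_{M\otimes X}=Rp_X$. The two inequalities are therefore sufficient. The objects $B_\ell$ and $B_u$ show that they are necessary.
\end{proof}

We call such a pair $\ell\le u$ \emph{admissible}. In this case $R$ is a monotone self-map of the complete lattice $[\ell,u]$. By Tarski's theorem~\cite{Tarski}, it has a least fixed point $p^-$ and a greatest fixed point $p^+$ there, and
\begin{equation}\label{eq-tarski}
p^-\le p\quad\text{whenever $p\in[\ell,u]$ and $Rp\le p$.}
\end{equation}

\subsection{The gluing scheme of an attractor}\label{sec-scheme}

\begin{definition}
A \emph{boundary} for an attractor $K$ is a non-empty set $B\subseteq K$ such that $B\subseteq\bigcup_m\sigma_m[B]$, and such that $x,y\in B$ whenever $\sigma_mx=\sigma_{m'}y$ and $(m,x)\ne(m',y)$. The associated gluing scheme has $(m,a)\mathrel{E}(m',b)$ if and only if $\sigma_ma=\sigma_{m'}b$. For $\beta(b)$ we take any $(m,b')\in M\times B$ with $\sigma_mb'=b$. We put $\ell=\delta|_B$.
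\end{definition}

Every attractor has a boundary, for instance $B=K$. Any metric $d$ on $K$ gives a $B$-space $(K,d)$, with the inclusion as $S$.

For a pseudo-metric $d$ on $K$, let $Td$ be generated by the links from $\sigma_mx$ to $\sigma_my$ of cost $r_md(x,y)$. The operator $T$ is monotone. The inequality $d\le Td$ says that each $\sigma_m$ is $r_m$-Lipschitz for $d$. Thus $\delta\le T\delta$, and
\begin{equation}\label{eq-diam}
d\le Td\quad\text{implies}\quad\diam_d K_w\le c\,r_w\ \text{ for all words $w$.}
\end{equation}

\begin{lemma}\label{lem-T}
If $d\ge\delta$, then $Td\ge\delta$, and $m\otimes x\mapsto\sigma_mx$ is an isomorphism $M\otimes(K,d)\to(K,Td)$. Consequently $(Td)|_B=R(d|_B)$.
\end{lemma}

\begin{proof}
We have $Td\ge T\delta\ge\delta$, so $Td$ is a metric. The map $(m,x)\mapsto\sigma_mx$ is onto $K$. By the definition of a boundary, it identifies two distinct points exactly when a gluing link joins them. So paths in $M\times K$ project to paths in $K$, and paths in $K$ lift to paths in $M\times K$, with the same scores. The choice of $\beta$ ensures that $S$ is preserved. The last assertion follows from Proposition~\ref{prop-R}.
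\end{proof}

Taking $d=\delta$ gives $\ell\le R\ell$. So $(\ell,u)$ is admissible for every $u\ge\ell$ with $Ru\le u$, for instance the discrete metric. \emph{Statements about an attractor refer to any choice of $B$ and of such a $u$}, unless we specify one.

\begin{lemma}\label{lem-links}
For $k\ge1$, the pseudo-metric $T^kd$ is generated by the following \emph{links of level $k$}:
\begin{itemize}
\item \emph{jumps} between any two points of $K_w$, for $|w|<k$, of cost $c\,r_w$;
\item \emph{steps} from $\sigma_wx$ to $\sigma_wy$, for $|w|=k$, of cost $r_wd(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $k=1$ is the definition, since jumps for the empty word only express the bound $c$. For a pseudo-metric $e$, put $e_m(x,y)=e(\sigma_mx,\sigma_my)/r_m$. Then $e\le T(T^kd)$ if and only if $e_m\le T^kd$ for all $m$. By induction, this holds if and only if every $e_m$ respects the links of level $k$. That is the same as saying that $e$ respects the links of level $k+1$.
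\end{proof}

Any two points are joined by a jump of cost $c$. So $T^kd(x,y)$ is exactly the infimum of the scores of level $k$ paths from $x$ to $y$.

\section{The initial algebra of $M\otimes-$ and its completion}\label{sec-initial}

Fix a gluing scheme and an admissible pair $(\ell,u)$. An \emph{algebra} is a morphism $M\otimes X\to X$, and a \emph{coalgebra} is a morphism $X\to M\otimes X$. We use Ad\'amek's theorem~\cite{Adamek}: if $0$ is an initial object, and the chain $0\to F0\to F^20\to\cdots$ has a colimit preserved by $F$, then this colimit carries an initial $F$-algebra.

\begin{lemma}\label{lem-colimit}
Every $\omega$-chain of $B$-spaces has a colimit, and $M\otimes-$ preserves it.
\end{lemma}

\begin{proof}
Let the connecting maps be $a_{k,j}\colon X_k\to X_j$. As in~\cite{NM}, a cocone $g_k\colon X_k\to G$ is a colimit provided that the $g_k$ are jointly surjective and
\begin{equation}\label{eq-colimit}
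d_G(g_kx,g_ky)=\lim_{j\to\infty}d_{X_j}(a_{k,j}x,a_{k,j}y).
\end{equation}
One obtains such a cocone by putting this pseudo-metric on the colimit of the underlying sets and taking the metric quotient.

The maps $M\otimes g_k$ are jointly surjective and short, so only the inequality $\ge$ in the analog of~\eqref{eq-colimit} needs proof. Take two points of $M\times X_k$ and a path between their images in $M\times G$. For large $j$, each link of the path lifts to a link of the same kind in $M\times X_j$. As we push these lifts along the chain, their costs tend to the original costs. The lifts may fail to meet each other or the two given points. But the two sides of each gap have the same image in $M\times G$, so they are joined by an inner link whose cost tends to $0$. We thus get paths whose scores tend to the original score.
\end{proof}

\begin{definition}
A \emph{solution} is a complete $B$-space $Q$ with an isomorphism $\theta\colon M\otimes Q\to Q$. We regard it as a coalgebra by means of $\theta^{-1}$.
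\end{definition}

If $X\cong M\otimes X$, then $Rp_X=p_X$. Also, for each $k$, such an $X$ is covered by $|M|^k$ sets of diameter at most $c\rho^k$, so it is totally bounded. In particular, solutions are compact. We write $CX$ for the Cauchy completion of $X$.

\begin{theorem}\label{thm-initial}
The functor $M\otimes-$ on $\MS(\ell,u)$ has an initial algebra $G$, and $CG$ is a solution with boundary metric $p^+$. Moreover, every fixed point $p$ of $R$ is the boundary metric of a solution $Q_p$.
\end{theorem}

\begin{proof}
Suppose that $Rp\le p$. Then there is a morphism $B_p\to M\otimes B_p$, and iterating the functor gives a chain. Let $G_p$ be its colimit. By Lemma~\ref{lem-colimit} there is an isomorphism $\eta\colon M\otimes G_p\to G_p$. So the boundary metric of $G_p$, which is $\inf_kR^kp$, is a fixed point of $R$. By monotonicity it is the greatest fixed point below $p$.

The space $CG_p$ is compact. By Lemma~\ref{lem-functor}, the map $M\otimes G_p\to M\otimes CG_p$ is an isometric embedding with dense image in a compact space. It is therefore a completion, and $\eta$ extends to an isomorphism $M\otimes CG_p\to CG_p$.

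If $Rp=p$, take $Q_p=CG_p$. For $p=u$, the boundary metric of $G=G_u$ is
\begin{equation}\label{eq-pplus}
p^+=\inf_kR^ku.
\end{equation}
So $G$ belongs to $\MS(\ell,u)$, and Ad\'amek's theorem applies.
\end{proof}

\section{Final coalgebras}\label{sec-final}

\subsection{The final coalgebra of a gluing scheme}

As in~\cite{NM}, the difficulty is to show that a coalgebra has at least one morphism into the proposed final coalgebra. We map it into a larger space, and use the functor to shrink the excess.

\begin{lemma}\label{lem-key}
Let $(Q,\theta)$ be a solution, and let $e\colon X\to M\otimes X$ be a coalgebra with $p_X\ge p_Q$. There is a unique morphism $h\colon X\to Q$ with $h=\theta\circ(M\otimes h)\circ e$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of all functions $Q\to[0,c]$, with the supremum metric. The Kuratowski map $\iota(q)=d_Q(q,-)$ is an isometric embedding $Q\to Y$. Put $S_Y=\iota\circ S_Q$. Define $\phi\colon X\to Y$ by McShane's extension formula:
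\[
\phi(x)(q)=\min\Bigl\{c,\ \inf_{b\in B}\bigl(d_X(x,S_Xb)+d_Q(S_Qb,q)\bigr)\Bigr\}.
\]
This map is short. Since $p_X\ge p_Q$, for $a,b\in B$ we have
\[
p_X(a,b)+d_Q(S_Qb,q)\ge d_Q(S_Qa,q),
\]
with equality when $b=a$. Hence $\phi(S_Xa)=S_Ya$, and $\phi$ is a morphism.

Write $F$ for $M\otimes-$. Iterating $e$ and $\theta^{-1}$ gives a morphism $X\to F^kX$ and an isomorphism $Q\to F^kQ$. Compose these with $F^k\phi$ and $F^k\iota$ to get morphisms
\[
\phi_k\colon X\to F^kY,\qquad\iota_k\colon Q\to F^kY.
\]
By Lemma~\ref{lem-functor}, $\iota_k$ is an isometric embedding, and every point of $F^kY$ is within $c\rho^k$ of its image. That image is compact. For each $x\in X$, choose $g(x)\in Q$ so that $\iota_k(g(x))$ is as near as possible to $\phi_k(x)$. Then
\begin{equation}\label{eq-approx}
g\circ S_X=S_Q,\qquad d_Q(gx,gy)\le d_X(x,y)+2c\rho^k\quad\text{for all $x,y\in X$}.
\end{equation}
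Let $H_k$ be the set of all functions $g\colon X\to Q$ satisfying~\eqref{eq-approx}. These sets are non-empty, decreasing, and closed in the product space $Q^X$. By Tychonoff's theorem they have a common element. It is a morphism $X\to Q$.

So the morphisms $X\to Q$ form a non-empty complete space in the supremum metric. By Lemma~\ref{lem-functor}(3), the map $h\mapsto\theta\circ(M\otimes h)\circ e$ is a contraction of this space. It has a unique fixed point, by Banach's theorem.
\end{proof}

\begin{theorem}\label{thm-final}
Consider any gluing scheme and any admissible pair $(\ell,u)$.
\begin{enumerate}
\item Taking boundary metrics gives a bijection between isomorphism classes of solutions in $\MS(\ell,u)$ and fixed points of $R$ in $[\ell,u]$.
\item The compact space $Q=Q_{p^-}$ is a final coalgebra for $M\otimes-$ on $\MS(\ell,u)$.
\item The completion $CG$ of the initial algebra is a final coalgebra if and only if $p^-=p^+$.
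\end{enumerate}
\end{theorem}

\begin{proof}
(1) Every fixed point occurs, by Theorem~\ref{thm-initial}. If two solutions have the same boundary metric, Lemma~\ref{lem-key} gives coalgebra morphisms in both directions. By uniqueness they are mutually inverse.

(2) Let $e\colon X\to M\otimes X$ be a coalgebra in $\MS(\ell,u)$. Since $e$ is short, $Rp_X=p_{M\otimes X}\le p_X$. So $p^-\le p_X$ by~\eqref{eq-tarski}, and Lemma~\ref{lem-key} applies.

(3) This follows from (1), (2), and Theorem~\ref{thm-initial}.
\end{proof}

\subsection{The final coalgebra of an attractor}

\begin{theorem}\label{thm-attractor}
Let $(K,\delta)$ be any attractor. There are metrics $\delta\le d^-\le d^+$ on $K$, with $Td^\pm=d^\pm$ and $d^\pm|_B=p^\pm$, such that $(K,d^-)$ is the final coalgebra and $(K,d^+)$ is the completion of the initial algebra. In both cases $\theta(m\otimes x)=\sigma_mx$. All three metrics give the same topology.
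\end{theorem}

\begin{proof}
Let $p\ge\ell$ be a fixed point of $R$. Let $d_0$ be the metric on $K$ which is $p$ on $B$ and gives all other pairs of distinct points distance $c$. Then $d_0\ge\delta$. By Lemma~\ref{lem-T}, each $T^kd_0$ is at least $\delta$ and restricts to $p$. In particular $Td_0\le d_0$, so the sequence $T^kd_0$ decreases. Let $d_p$ be its pointwise limit. Since paths are finite, $T$ commutes with limits of decreasing sequences. Thus $Td_p=d_p\ge\delta$ and $d_p|_B=p$.

By~\eqref{eq-star} and~\eqref{eq-diam}, each point has $\delta$-neighborhoods of arbitrarily small $d_p$-diameter. So $d_p$ and $\delta$ give the same topology, and $(K,d_p)$ is compact. By Lemma~\ref{lem-T}, it is a solution with boundary metric $p$. The construction is monotone in $p$. Put $d^\pm=d_{p^\pm}$ and apply Theorem~\ref{thm-final}.
\end{proof}

\subsection{Systems of equations}

For an attractor, the last two theorems, with $u$ discrete, show that a coalgebra satisfies $p_X\ge\ell$ exactly when it has some morphism to $(K,\delta)$. In this form the non-degeneracy condition makes sense in Leinster's framework~\cite{Lein}, where the pieces along which one glues are themselves unknowns. Finality relative to an algebra is also the theme of~\cite{SMK}. This subsection is not used later.

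Let $\mathbb A$ be a small category and $M\colon\mathbb A^{\mathrm{op}}\times\mathbb A\to\Set$ a module such that $\sum_bM(b,a)$ is finite for each $a$. We write its two actions as $fm$ and $mg$. Fix $\rho<1$ and ratios $r_m\in(0,\rho]$ with $r_{fm}\le r_m$. For a functor $X\colon\mathbb A\to\MS$, consider the pairs $(m,x)$ with $m\in M(b,a)$ and $x\in X(b)$. Link $(m,x)$ to $(m,y)$ at cost $r_md(x,y)$, and $(mg,x)$ to $(m,gx)$ at cost $0$. Let $(M\otimes X)(a)$ be the metric quotient, with $f(m\otimes x)=fm\otimes x$. This defines an endofunctor on $[\mathbb A,\MS]$ which satisfies Lemma~\ref{lem-functor}(3).

Call an algebra $\alpha\colon M\otimes A\to A$ a \emph{realization} if each $A(a)$ is compact and $A$ solves the system as a family of sets. The latter means that $(m,x)\mapsto\alpha(m\otimes x)$ is onto each $A(a)$, and that its kernel is the equivalence relation generated by $(mg,x)\sim(m,gx)$. We do not ask that $\alpha$ be an isometry. The functors which have some morphism to $A$ form a full subcategory $\mathcal E_A$ of $[\mathbb A,\MS]$, and it is closed under $M\otimes-$.

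\begin{theorem}\label{thm-systems}
For every realization $A$, the functor $M\otimes-$ has a final coalgebra on $\mathcal E_A$. It is obtained from $A$ by changing the metrics without changing the topologies.
\end{theorem}

\begin{proof}
Write $\delta$ for the metrics of $A$, and put $\sigma_mx=\alpha(m\otimes x)$. The families of metrics $d\ge\delta$ which make all maps $A(f)$ short form a complete lattice. Define $T$ on it by the links from $\sigma_mx$ to $\sigma_my$ of cost $r_md(x,y)$. As in Lemma~\ref{lem-T}, we have $Td\ge\delta$ and $M\otimes(A,d)\cong(A,Td)$. Let $d^-$ be the least fixed point of $T$. Then $(A,d^-)$ is a coalgebra in $\mathcal E_A$.

Let $(X,e)$ be a coalgebra in $\mathcal E_A$. The morphisms $X\to A$ form a non-empty complete space. So by Banach's theorem, exactly one of them satisfies $h=\alpha\circ(M\otimes h)\circ e$. Let $d$ be the supremum of the members of our lattice for which $h$ is short. Then $h$ is short into $(A,d)$. The composite
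\[
X\to M\otimes X\to M\otimes(A,d)\cong(A,Td)
\]
is again $h$, so $Td\le d$. Hence $d^-\le d$, and $h$ is a coalgebra morphism into $(A,d^-)$. Any such morphism satisfies the equation for $h$, so it is unique.

Finally, for each $k$, the space $A(a)$ is covered by finitely many $\delta$-compact images of maps $\sigma_{m_1}\circ\cdots\circ\sigma_{m_k}$. Each has $d^-$-diameter at most $c\rho^k$. So the topologies agree, as in Theorem~\ref{thm-attractor}.
\end{proof}

\section{The final coalgebra of a framed sponge}\label{sec-framed}

Let $K$ be a framed sponge, so that $c\ge D$, and let $B=K\cap\partial[0,1]^D$. This is a boundary, because distinct grid cubes meet only in their faces, and because $\sigma_mx\in\partial[0,1]^D$ implies $x\in\partial[0,1]^D$. Let $u$ be the pseudo-metric on $B$ generated by the links between points $a,b$ on a common edge of the cube, of cost $\delta(a,b)$. Then $\ell\le u$. Each edge $J$ is a union of segments $\sigma_m[J]$, so $Ru$ respects these links, and $Ru\le u$.

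Thus $(\ell,u)$ is admissible. The objects of $\MS(\ell,u)$ are the $B$-spaces whose boundary metric is at least the taxicab metric, with equality along each edge. For the carpet with $c=2$, we recover the category and the functor of~\cite{NM}.

\subsection{The completion of the initial algebra is final}

We shall move a whole path onto the vertices of a grid, using the familiar device of rounding with a random threshold.

\begin{lemma}\label{lem-round}
Let $e$ be a pseudo-metric on $K$ such that $e\le Te$, and $e(v,v')\le\delta(v,v')$ for all vertices $v,v'$ of the unit cube. Then $e\le T^k\delta+2cn^{-k}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
For $\tau\in[0,1)$, define
\[
\pi_\tau(x)=n^{-k}\bigl(\lfloor n^kx_1+\tau\rfloor,\ldots,\lfloor n^kx_D+\tau\rfloor\bigr).
\]
If $j$ is an integer and $s\in[j,j+1]$, then $\lfloor s+\tau\rfloor\in\{j,j+1\}$. So if $|w|=k$ and $x\in K_w$, then $\pi_\tau x=\sigma_wv$ for a vertex $v$. The vertices belong to $K$. Hence $\pi_\tau$ maps each cell of level $k$ into itself, and therefore does the same for cells of lower level. By~\eqref{eq-diam},
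\begin{equation}\label{eq-move}
e(x,\pi_\tau x)\le cn^{-k}.
\end{equation}

Consider a link from $x$ to $y$ in the description of $T^k\delta$ in Lemma~\ref{lem-links}. We claim that $\int_0^1e(\pi_\tau x,\pi_\tau y)\,d\tau$ is at most its cost. (The integrand is piecewise constant.) For a jump in $K_w$, both rounded points stay in $K_w$, so the claim follows from~\eqref{eq-diam}. A step in $K_w$ has cost $\delta(x,y)$. The rounded points are $\sigma_wv$ and $\sigma_wv'$ for vertices $v$ and $v'$, so
\[
e(\pi_\tau x,\pi_\tau y)\le n^{-k}e(v,v')\le n^{-k}\delta(v,v')=\delta(\pi_\tau x,\pi_\tau y).
\]
Now $\lfloor s+\tau\rfloor$ is monotone in $s$, and $\int_0^1\lfloor s+\tau\rfloor\,d\tau=s$. Working one coordinate at a time, we get $\int_0^1\delta(\pi_\tau x,\pi_\tau y)\,d\tau=\delta(x,y)$. This proves the claim.

Let $z_0,\ldots,z_j$ be the points of a level $k$ path. By~\eqref{eq-move}, for every $\tau$,
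\[
e(z_0,z_j)\le2cn^{-k}+\sum_{i=1}^je(\pi_\tau z_{i-1},\pi_\tau z_i).
\]
Integrate over $\tau$, apply the claim, and take the infimum over paths.
\end{proof}

The \emph{intrinsic taxicab distance} $\lambda(x,y)$ is the infimum of the taxicab lengths of curves in $K$ from $x$ to $y$. We do not truncate it at $c$. Let $\Lambda$ be its supremum.

\begin{lemma}\label{lem-Lambda}
If the framed sponge $K$ is connected, then $\Lambda<\infty$. For the sponges of Example~\ref{ex-menger}, $\Lambda=D$.
\end{lemma}

\begin{proof}
The edges of the cubes $\sigma_m[[0,1]^D]$ form a finite graph contained in $K$. It is connected, since $K$ is connected and two grid cubes which meet share a vertex. So for each $m\in M$ there is a curve in $K$ from $0$ to $\sigma_m0$, of some finite length $L_m$. Let $x$ have address $m_1m_2\cdots$. Concatenate the images under $\sigma_{m_1\cdots m_{k-1}}$ of the curves for $m_k$. This gives a curve from $0$ to $x$, and
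\[
\lambda(0,x)\le\sum_{k\ge1}n^{1-k}L_{m_k}\le2\max_mL_m.
\]

In Example~\ref{ex-menger}, we can go from $0$ to any $m\in M$ by unit increments without leaving $M$. First raise the coordinates which end at $2$, finishing each before starting the next. Then raise the one which ends at $1$, if there is one. So we may take $L_m=\delta(0,\sigma_m0)$, and the sum above equals $\sum_ix_i$. By symmetry, $\lambda(\mathbf 1,x)\le D-\sum_ix_i$, where $\mathbf 1=(1,\ldots,1)$. Adding the routes from $x$ to $y$ through $0$ and through $\mathbf 1$ gives $2\lambda(x,y)\le2D$. Finally, $\lambda(0,\mathbf 1)\ge D$.
\end{proof}

\begin{theorem}\label{thm-framed}
For every framed sponge $K$ and every $c\ge D$, the completion of the initial algebra of $M\otimes-$ on $\MS(\ell,u)$ is the final coalgebra. Its metric $d=d^-=d^+$ satisfies
\begin{equation}\label{eq-rate}
T^k\delta\le d\le T^k\delta+2cn^{-k}\qquad(k\ge1).
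\end{equation}
If $K$ is connected and $c\ge\Lambda$, then $d=\lambda$.
\end{theorem}

\begin{proof}
On vertices we have $d^+\le u=\delta$. So Lemma~\ref{lem-round} applies to $d^+$, and
\[
T^k\delta\le T^kd^-=d^-\le d^+\le T^k\delta+2cn^{-k}.
\]
Letting $k\to\infty$ gives $d^-=d^+$. This proves the first assertion and~\eqref{eq-rate}.

Suppose that $c\ge\Lambda$. Each $\sigma_m$ divides lengths by $n$, and $K$ contains the edges of the cube. So Lemma~\ref{lem-round} applies to $\lambda$, and with~\eqref{eq-rate} it gives $\lambda\le d$.

For the converse, it is enough to show $T^k\delta\le\lambda$ for each $k$. Let $\gamma\colon[0,1]\to K$ be a curve, and put $t_0=0$. While $t_i<1$, let $t_{i+1}$ be the last time at which $\gamma$ lies in a level $k$ cell containing $\gamma(t_i)$. By~\eqref{eq-star}, this time exists and exceeds $t_i$. A level $k$ cell containing $\gamma(t_i)$ is not visited after $t_{i+1}$, so the process reaches $1$ in finitely many stages. The points $\gamma(t_i)$ form a path of steps. Its score is $\sum_i\delta(\gamma(t_i),\gamma(t_{i+1}))$, which is at most the length of $\gamma$.
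\end{proof}

\begin{corollary}
The final coalgebra of the carpet functor on $\SquaMS$ is isometric to the Sierpinski carpet with its intrinsic taxicab metric. With $c=3$, the corresponding statement holds for the Menger sponge.
\end{corollary}

\subsection{The taxicab norm cannot be replaced}

Keep the gluing scheme of the carpet, with $c=2$ and $u$ the path metric. Let $\|\cdot\|$ be a norm on $\reals^2$ with $\|(1,0)\|=\|(0,1)\|=1$, and let $\ell'(a,b)=\|a-b\|$ on $B$. Then $\ell'\le\ell\le u$. The pair $(\ell',u)$ is admissible, by Section~\ref{sec-scheme} applied to the carpet with this norm.

\begin{theorem}\label{thm-norms}
The completion of the initial algebra on $\MS(\ell',u)$ is a final coalgebra if and only if $\|\cdot\|$ is the taxicab norm.
\end{theorem}

\begin{proof}
The taxicab case is the theorem of~\cite{NM}, and a case of Theorem~\ref{thm-framed}. Suppose that $\|(1,1)\|=\|(1,-1)\|=2$. Then the norm is $1$ at the ends and the midpoint of each side of the taxicab unit circle. By convexity it is the taxicab norm. So for any other norm we may assume, after a reflection, that $t=\frac12\|(1,-1)\|<1$. Let
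\[
a=(\tfrac12,0),\qquad a'=(0,\tfrac12),\qquad b=(1,\tfrac12),\qquad b'=(\tfrac12,1).
\]
Let $q$ be generated by the links of $u$ together with two links of cost $t$, one from $a$ to $a'$ and one from $b$ to $b'$. The metric $\ell'$ respects all of these, so $\ell'\le q\le u$. We have
\[
a=\sigma_{(1,0)}a,\qquad
\sigma_{(1,0)}a'=\sigma_{(0,0)}b,\qquad
\sigma_{(0,0)}b'=\sigma_{(0,1)}a,\qquad
\sigma_{(0,1)}a'=a'.
\]
(These equations reflect the well-known fact that the carpet contains diagonal segments.) Therefore
\[
Rq(a,a')\le\tfrac13\bigl(q(a,a')+q(b,b')+q(a,a')\bigr)\le t.
\]
A half turn of the square gives $Rq(b,b')\le t$. Also $Rq\le Ru\le u$. So $Rq$ respects all the links of $q$, and $Rq\le q$. By~\eqref{eq-tarski}, $p^-(a,a')\le t<1$.

By~\eqref{eq-pplus}, $p^+$ does not depend on the lower bound. So $p^+(a,a')\ge\ell(a,a')=1$. Thus $p^-\ne p^+$, and Theorem~\ref{thm-final}(3) finishes the proof.
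\end{proof}

\section{Bilipschitz equivalence}\label{sec-bilip}

We return to a general attractor $(K,\delta)$, with the metrics $d^\pm$ of Theorem~\ref{thm-attractor}. Two metric spaces are \emph{bilipschitz equivalent} if there is a Lipschitz bijection between them with a Lipschitz inverse. A metric space has \emph{bounded turning} if there is an $L$ such that any two points $x,y$ lie in a connected set of diameter at most $L\,d(x,y)$. This property is invariant under bilipschitz equivalence.

\begin{definition}
A \emph{chain of cells} from $x$ to $y$ is a finite sequence of cells, of any levels, such that the first contains $x$, the last contains $y$, and consecutive cells meet. Let $\Delta(x,y)$ be the infimum of the $\delta$-diameters of the unions of such chains.
\end{definition}

Clearly $\delta\le\Delta$. For connected $K$, the next lemma says that $\Delta$ is the classical diameter distance (see~\cite{HM}).

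\begin{lemma}\label{lem-turning}
If $K$ is connected, $\Delta(x,y)$ is the infimum of the $\delta$-diameters of connected subsets of $K$ containing $x$ and $y$. So $(K,\delta)$ has bounded turning if and only if $\Delta\le L\delta$ for some $L$.
\end{lemma}

\begin{proof}
The cells are connected, and hence so is the union of a chain. Conversely, let $Z$ be a connected set containing $x$ and $y$. The level $k$ cells which meet $Z$ form a finite closed cover of $Z$, so they include a chain from $x$ to $y$. Its union has diameter at most $\diam Z+2c\rho^k$.
\end{proof}

\begin{lemma}\label{lem-lower}
Let $x,y\in K$ and $\eps>0$. There is a chain of cells from $x$ to $y$ whose union has $d^-$-diameter at most $d^-(x,y)+\eps$. Consequently $\Delta\le d^-$. If $K$ is connected, then $(K,d^-)$ has bounded turning.
\end{lemma}

\begin{proof}
Write $d$ for $d^-$, and assume $x\ne y$, the other case being clear from~\eqref{eq-diam}. Choose $k\ge1$ with $2c\rho^k\le\eps/2$. Since $d=T^kd$, Lemma~\ref{lem-links} gives a level $k$ path $x=x_0,\ldots,x_s=y$ of score at most $d(x,y)+\eps/2$. Let its $i$th link have cost $c_i$ and come from the word $w_i$. The cells $K_{w_i}$ form a chain. We have $d(x_{i-1},x_i)\le c_i$. For jumps and steps alike,
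\[
\diam_dK_{w_i}\le c\,r_{w_i}\le c_i+c\rho^k.
\]
This deals with two points in the same cell. If $z\in K_{w_i}$ and $z'\in K_{w_j}$ with $i<j$, then going through $x_i,\ldots,x_{j-1}$ gives
\[
d(z,z')\le c_i+\cdots+c_j+2c\rho^k\le d(x,y)+\eps.
\]
Since $\delta\le d$, we get $\Delta\le d$. If $K$ is connected, so is the union of the chain, and $\eps=d(x,y)$ gives bounded turning with $L=2$.
\end{proof}

\begin{lemma}\label{lem-upper}
If $K$ is a self-similar set with the open set condition, then $d^+\le L_0\Delta$ for some constant $L_0$.
\end{lemma}

\begin{proof}
Take a chain from $x$ to $y$, with union $Z$, and write $\diam_\delta Z=t\diam_\delta K$. Each cell $K_w$ of the chain has $\delta$-diameter $r_w\diam_\delta K$, so $r_w\le t$. Replace each $w$ by its prefix in $W_t$. The result is a chain from $x$ to $y$ whose cells all meet $Z$. Delete loops, so that no word is repeated. By Lemma~\ref{lem-count}, at most $N$ cells remain. Each has $d^+$-diameter at most $ct$, by~\eqref{eq-diam}. So $d^+(x,y)\le Nct$, and we may take $L_0=Nc/\diam_\delta K$.
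\end{proof}

\begin{theorem}\label{thm-bilip}
Let $K$ be a self-similar set with the open set condition, and let $Q=(K,d^-)$ be the final coalgebra.
\begin{enumerate}
\item The completion of the initial algebra is bilipschitz equivalent to $Q$.
\item The identity map $Q\to(K,\delta)$ is bilipschitz if and only if $\Delta\le L\delta$ for some $L$.
\item If $K$ is connected, then $Q$ is bilipschitz equivalent to $(K,\delta)$, by any map at all, if and only if $(K,\delta)$ has bounded turning.
\end{enumerate}
The ``only if'' in \textup{(3)} holds for every connected attractor.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem-lower} and~\ref{lem-upper},
\[
\delta\le\Delta\le d^-\le d^+\le L_0\Delta.
\]
This gives (1) and (2). The ``if'' in (3) follows from (2) and Lemma~\ref{lem-turning}. For any connected attractor, $Q$ has bounded turning by Lemma~\ref{lem-lower}. Hence so does every space bilipschitz equivalent to $Q$.
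\end{proof}

Wen and Xi~\cite{WX} constructed a self-similar arc which does not have bounded turning. Its final coalgebra is homeomorphic to it, but not bilipschitz equivalent to it. So the theorem of~\cite{NM} does not extend to all self-similar sets. It does extend to all sponges.

\begin{theorem}\label{thm-sponges}
Let $K$ be a sponge, of any dimension, base, and pattern. Both the final coalgebra and the completion of the initial algebra are bilipschitz equivalent to $K$, with either the taxicab or the Euclidean metric.
\end{theorem}

\begin{proof}
For $z\in\mathbb Z^D$, the taxicab distance between the sets $K$ and $K+z$ tends to infinity with $z$. So it has a least positive value $\eps_0$. Given $x\ne y$ in $K$, let $k$ be the integer with
\[
\eps_0n^{-k-1}\le\delta(x,y)<\eps_0n^{-k}.
\]
Suppose that $k\ge0$, and choose level $k$ cells containing $x$ and $y$. They have the form $n^{-k}(K+z)$ and $n^{-k}(K+z')$ with $z,z'\in\mathbb Z^D$. Their distance is less than $\eps_0n^{-k}$, so it is $0$, and by compactness they meet. By~\eqref{eq-diam}, $d^+(x,y)\le2cn^{-k}$. This bound also holds when $k<0$, since $d^+\le c$. Thus
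\[
\delta\le d^-\le d^+\le\frac{2cn}{\eps_0}\,\delta.
\]
The Euclidean case follows because all norms on $\reals^D$ are equivalent.
\end{proof}

\section{Conclusion}

The three parts of the carpet theorem have different scopes. The final coalgebra exists whenever the gluing functor is defined. It agrees with the completed initial algebra exactly when $R$ has a unique fixed point, and for the carpet this singles out the taxicab norm. For connected self-similar sets with the open set condition, bilipschitz equivalence amounts to bounded turning.

We leave two questions open. First, can the open set condition be removed from the ``if'' direction of Theorem~\ref{thm-bilip}(3)? It enters only through Lemma~\ref{lem-upper}. Second, Theorem~\ref{thm-systems} starts from a realization. It would be useful to have a condition on the module and the ratios alone which decides whether one exists.

\end{document}
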